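\documentclass[leqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\T{{\mathbb T}}
\def\PP{{\mathbb P}}
\def\HH{{\mathcal H}}
\def\cA{{\mathcal A}}
\def\cF{{\mathcal F}}
\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\d{{\partial}}
\def\eps{\varepsilon}
\def\ini{{\rm in}}
\def\app{{\rm app}}
\DeclareMathOperator{\DIV}{div}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\numberwithin{equation}{section}

\begin{document}

\title[WKB analysis of large amplitude waves]{WKB analysis of large
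amplitude waves for Euler equations and hyperbolic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We justify nonlinear geometric optics for multidimensional waves of
wavelength $\eps$ and amplitude of order one, with analytic phase and
profile. The result covers the incompressible Euler equations, the
Navier--Stokes equations with viscosity $\cO(\eps^2)$, and a class of
linearly degenerate fields of hyperbolic systems which contains the
shear waves of gas dynamics. Although the modulation equations need
not be hyperbolic, we obtain exact smooth solutions on a time interval
independent of $\eps$, and describe them up to an exponentially small
error.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Setting}

Let $d\ge2$ and $\T=\R/2\pi\Z$. We study on $[0,T]\times\T^d$, as
$\eps\to0$, the incompressible Euler ($\mu=0$) and Navier--Stokes
($\mu>0$) equations
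\begin{equation}\label{eq:ns}
\d_tu^\eps+u^\eps\cdot\nabla u^\eps+\nabla p^\eps=\mu\eps^2\Delta u^\eps,
\qquad \DIV u^\eps=0,
\end{equation}
where $\mu$ ranges over a fixed interval $[0,\mu_0]$, and the
quasilinear systems
\begin{equation}\label{eq:hyp}
\d_tu^\eps+\sum_{j=1}^dA_j(u^\eps)\d_ju^\eps=0,
\qquad u^\eps(t,x)\in\Omega,
\end{equation}
where $\Omega\subset\R^N$ is open. The initial data are \emph{large
amplitude} waves,
\begin{equation}\label{eq:ci}
u^\eps(0,x)=U_\ini\Big(x,\frac{\phi_\ini(x)}{\eps}\Big)+\cO(\eps).
\end{equation}
Throughout, the profile $U_\ini(x,\theta)$ is real analytic on
$\T^d\times\T$. The phase $\phi_\ini$ is the sum of a linear form with
integer coefficients and of a real analytic function on $\T^d$, and
$\xi_\ini=\nabla\phi_\ini$ vanishes nowhere. We take $1/\eps\in\N$, so
that the wave is periodic in $x$.

The gradient of such data has size $1/\eps$, so the classical theory
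controls $u^\eps$ only for times of order $\eps$. The problem is to
know whether there are exact solutions which keep the form
\eqref{eq:ci} for times of order one.

We write $\overline f$ for the mean of $f$ in $\theta$,
$f^*=f-\overline f$, and $\d_\theta^{-1}f$ for the primitive of $f^*$
with zero mean. The operators $\nabla$, $\DIV$, $\Delta$ and the Leray
projector $\PP=I-\nabla\Delta^{-1}\DIV$ act in $x$. For \eqref{eq:ns},
the profiles compatible with incompressibility are those such that
\begin{equation}\label{eq:polar}
\DIV\overline U_\ini=0,\qquad \xi_\ini\cdot U_\ini^*=0.
\end{equation}
For \eqref{eq:hyp}, the oscillation is carried by a linearly degenerate
field of the matrix $A(u,\xi)=\sum\xi_jA_j(u)$.

\begin{assumption}\label{ass}
(i) The $A_j$ are real analytic on $\Omega$, and there is a smooth
symmetric positive definite matrix $S(u)$ such that all the $SA_j$ are
symmetric.

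(ii) Near the range of $(U_\ini,\xi_\ini)$, $A(u,\xi)$ has an analytic
eigenvalue $\lambda(u,\xi)$ of constant multiplicity $N-m$, and there
is an analytic map $R(u,\xi)\in\R^m$ (the Riemann invariants) such
that
\[
\ker(A-\lambda)=\ker \d_uR\subset\ker\d_u\lambda .
\]

(iii) The function $R(U_\ini,\xi_\ini)$ does not depend on $\theta$.

(iv) Let $\Gamma(u,\xi)$ be defined by
$\d_uR\,(A-\lambda)=\Gamma\,\d_uR$; it is invertible because $\lambda$
is semisimple. The matrix $\overline{\Gamma^{-1}(U_\ini,\xi_\ini)}$ is
invertible for every $x$.
\end{assumption}

Condition (iv) allows one to solve the modulation equations for the
time derivatives. Let $J=(\d_uR)^T(\d_uR\,(\d_uR)^T)^{-1}$, a right
inverse of $\d_uR$, and set $B=(A-\lambda)J$, $b=\d_u\lambda\,J$. By (ii),
\begin{equation}\label{eq:factor}
A-\lambda=B\,\d_uR,\qquad \d_u\lambda=b\,\d_uR,\qquad \Gamma=\d_uR\,B .
\end{equation}

\begin{example}\label{ex:gas}
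The equations of gas dynamics for $u=(p,v,\sigma)$ are
\[
(\d_t+v\cdot\nabla)p+\rho c_s^2\DIV v=0,\quad
(\d_t+v\cdot\nabla)v+\frac{\nabla p}\rho=0,\quad
(\d_t+v\cdot\nabla)\sigma=0,
\]
with density $\rho$ and sound speed $c_s$ positive and analytic in
$(p,\sigma)$. Here
\[
\lambda=v\cdot\xi,\qquad R=(p,v\cdot\xi),\qquad
\Gamma^{-1}=\begin{pmatrix}0&\rho/|\xi|^2\\ 1/(\rho c_s^2)&0\end{pmatrix}.
\]
So (i), (ii) and (iv) always hold. Condition (iii) allows oscillations
of any size of the entropy and of the velocity tangent to the wave
fronts.
\end{example}

For a linearly degenerate field of constant multiplicity of any system
of conservation laws satisfying (i), $R$ exists locally, since the
eigenspaces form an integrable distribution \cite{Boillat}. Then (ii)
and (iv) hold as soon as $(U_\ini,\xi_\ini)$ takes its values in a
small enough ball, independent of $\eps$.

\subsection{Formal limit: modulation equations}

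Seek $u^\eps=U(t,x,\phi(t,x)/\eps)$, and likewise $p^\eps$ with a
profile $P$, where the profiles and the phase may depend on $\eps$.
With $\xi=\nabla\phi$ and $D=\xi\d_\theta+\eps\nabla$, we are led to
\begin{equation}\label{eq:prof-ns}
\eps\d_tU+\d_t\phi\,\d_\theta U+(U\cdot D)U+DP-\eps\mu(D\cdot D)U=0,
\qquad D\cdot U=0,
\end{equation}
in the case of \eqref{eq:ns}, and in the case of \eqref{eq:hyp} to
\begin{equation}\label{eq:prof-hyp}
\eps\Big(\d_tU+\sum_jA_j(U)\d_jU\Big)
+\big(\d_t\phi+A(U,\xi)\big)\d_\theta U=0 .
\end{equation}
A change of order $\eps$ in $\phi$ can be absorbed by a shift in
$\theta$. We remove this freedom by moving the fronts at the mean speed
of the wave. In \eqref{eq:prof-ns}, write $\xi\cdot U^*=\eps W$ and
$P=\pi(t,x)+\eps\d_\theta^{-1}q$. The formal limit is
\begin{equation}\label{eq:mod-ns}
\left\{\begin{aligned}
&\d_t\phi+\overline U\cdot\nabla\phi=0,\\
&\d_tU+U\cdot\nabla U+W\d_\theta U+\nabla\pi+q\nabla\phi
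=\mu|\nabla\phi|^2\d_\theta^2U,\\
&\nabla\phi\cdot U^*=0,\qquad \DIV U+\d_\theta W=0,
\qquad\overline W=\overline q=0 .
\end{aligned}\right.
\end{equation}
In \eqref{eq:prof-hyp}, write $\lambda(U,\xi)^*=\eps W$ and
$\d_\theta[R(U,\xi)]=\eps q$. The formal limit is
\begin{equation}\label{eq:mod-hyp}
\left\{\begin{aligned}
&\d_t\phi+\lambda(U,\nabla\phi)=0,\\
&\d_tU+\textstyle\sum_jA_j(U)\d_jU+W\d_\theta U+Bq=0,\\
&\d_\theta[R(U,\nabla\phi)]=0,\qquad \d_\theta W=bq,
\qquad\overline W=0,\quad\overline q=0 .
\end{aligned}\right.
\end{equation}
Modulation equations of this kind go back to Serre \cite{Se91,Se95},
and it is known that they can fail to be hyperbolic when $d\ge2$; see
\cite{Se95} and \cite[Section~3.5]{Ch06}. Indeed, the mean of the second
equation in \eqref{eq:mod-ns} is
\begin{equation}\label{eq:reynolds}
\d_t\overline U+\DIV\big(\overline U\otimes\overline U
+\overline{U^*\otimes U^*}\big)+\nabla\pi=0 .
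\end{equation}
Take $d=2$ and $\phi=x_2-h(t,x_1)$, with $U$, $\pi$ independent of
$x_2$ and $\overline U\cdot e_1=0$. Then \eqref{eq:reynolds} gives
$\d_t^2h+\d_1\big(\overline{(U\cdot e_1)^2}\,\d_1h\big)=0$. For every
$\mu$, this equation is elliptic wherever the profile oscillates.

\subsection{Rigorous limit: earlier work and functional setting}

For hyperbolic systems, waves of amplitude $\eps$ belong to weakly
nonlinear geometric optics, which is justified in \cite{Gu93,JMR}; see
the survey \cite{Dumas}. Waves of amplitude one were justified in one
space dimension in \cite{E92,He93,CoGu01}, under structural assumptions
which gas dynamics satisfies.

In higher dimension the obstacle is shear instability. A flow
$V(x_2/\eps)e_1$ may amplify perturbations like $e^{ct/\eps}$, so that
even a residual $\cO(\eps^\infty)$ is too large; see \cite{Gr00}.
Cheverry, Gu\`es and M\'etivier showed that in gas dynamics velocity
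oscillations of amplitude $\sqrt\eps$ can already be unstable
\cite{CGM03}. They justified large amplitude waves under structure and
polarization conditions which, for a gas, confine the leading
oscillation to the entropy \cite{CGM04}.

For incompressible fluids, velocity oscillations of order one appear in
the formal study of McLaughlin, Papanicolaou and Pironneau \cite{MPP},
and in the explicit shear flows of DiPerna and Majda \cite{DM}.
Cheverry \cite{Ch06} built approximate solutions of amplitude
$\eps^{1/l}$. After rescaling, these are approximate waves of amplitude
one on a time interval of length $\cO(\eps^{1/l})$. Exact waves of
amplitude one are known for special data, for which the Euler equations
reduce to the Burgers system \cite{ChGu08,ChHo12}, and for a model with
a stabilizing anisotropic viscosity \cite{Ch04}. These works do not
need analyticity. To our knowledge it has remained open, in any
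regularity class, whether general solutions of \eqref{eq:mod-ns} or
\eqref{eq:mod-hyp} describe exact solutions on a fixed time interval.
For a single thin shear layer, the corresponding question is settled
for analytic data in \cite{CLS,EFM25,EFM26}.

We adapt the strategy used by Carles and Gallo \cite{CaGa} for
derivative Schr\"odinger equations. Its first step, due to Grenier
\cite{Gr98}, is to let the phase depend on $\eps$, so as to get a
phase/amplitude system without negative powers of $\eps$. The second is
to solve that system in analytic spaces whose Fourier weight decreases
with time, as in \cite{GV01}. The decrease regains the lost derivative,
and takes the place of hyperbolicity.

Let $\Xi=\xi+\eps\nabla\d_\theta^{-1}$, acting on functions with zero
mean in $\theta$; on such functions $D=\Xi\,\d_\theta$. Our
phase/amplitude system for \eqref{eq:ns} is
\begin{equation}\label{eq:pa-ns}
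\left\{\begin{aligned}
&\d_t\xi+\nabla(\overline U\cdot\xi)=0,\\
&\d_tU+\cN+\nabla\pi+\Xi q=\mu(D\cdot D)U,\\
&(\Xi\cdot\Xi)q=-\nabla(\overline U\cdot\xi)\cdot U^*-\Xi\cdot\cN^*,
\qquad\overline q=0,
\end{aligned}\right.
\end{equation}
where
\[
\cN=U\cdot\nabla U+W\d_\theta U,\qquad W=-\d_\theta^{-1}\DIV U,\qquad
\pi=-\Delta^{-1}\DIV\overline\cN .
\]
For \eqref{eq:hyp}, with all coefficients evaluated at $(U,\xi)$, it is
\begin{equation}\label{eq:pa-hyp}
\left\{\begin{aligned}
&\d_t\xi+\nabla\overline\lambda=0,\\
&\d_tU+\textstyle\sum_jA_j\d_jU+W\d_\theta U+Bq=0,\\
&q=-\Pi\big(F+\eps Wq+\eps\d_t\d_\theta^{-1}q\big),
\end{aligned}\right.
\end{equation}
where $W=\d_\theta^{-1}(bq)$ and
\[
F=\d_uR\sum_jA_j\d_jU+\d_\xi R\,\nabla\overline\lambda,\qquad
\Pi g=\Gamma^{-1}\Big(g-\big(\overline{\Gamma^{-1}}\big)^{-1}\,
\overline{\Gamma^{-1}g}\Big).
\]
Thus $\Pi g$ has zero mean, and $\Gamma\Pi g-g$ is independent of
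$\theta$. In both systems $\xi=\xi(t,x)$.

In \cite{CaGa}, the term carrying $\eps$ is skew-adjoint and drops out
of the estimates. Here $\eps\nabla$ and $\eps\d_t$ occur inside
operators that must be inverted. We therefore treat $\eps$ as an
indeterminate, and choose weights for which both operators are small.
A \emph{symbol} is a formal series $f=\sum_{k\ge0}\eps^kf_k$, and we set
$f^{[n]}=\sum_{k\le n}\eps^kf_k$. Let $\zeta\in\Z^{d+1}$ be the Fourier
variable of $(x,\theta)$. For $w,\kappa\in(0,1]$ and $\ell\in\N$, the
space of symbols $\HH_w^\ell$ is defined by the norm
\[
\|f\|_{\HH_w^\ell}=\sum_{k,\zeta}(1+|\zeta|)^\ell\,\omega_k(w,\zeta)\,
|\hat f_k(\zeta)|,\qquad
\omega_k(w,\zeta)=\kappa^k\sum_{n\ge0}\frac{w^{k+n}|\zeta|^n}{(k+n)!}.
\]
Note that $\omega_0=e^{w|\zeta|}$. The factor $1/(k+n)!$ is modelled on
the formal norms of Boutet de Monvel and Kr\'ee \cite{BK}. Given
$w_0\in(0,1]$ and $M\ge1$, let
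\[
w(t)=w_0-Mt,\qquad T_*=w_0/M .
\]
We denote by $X^\ell$ the space of time dependent symbols whose Fourier
coefficients are locally absolutely continuous on $[0,T_*)$, and such
that
\[
\|f\|_{X^\ell}=\|f(0)\|_{\HH_{w_0}^\ell}+\|\d_tf\|_{L^1\HH^\ell}<\infty,
\qquad
\|g\|_{L^1\HH^\ell}:=\int_0^{T_*}\|g(t)\|_{\HH_{w(t)}^\ell}\,dt .
\]
A solution in $X^1$, once truncated, leaves a residual
$\cO(e^{-c/\eps})$, which beats the instability for a time of order
one. This last argument is the one used for Schr\"odinger equations by
G\'erard \cite{Ge93} and Thomann \cite{Th08}, with the analytic symbols
of Sj\"ostrand \cite{Sj82}.

\subsection{Main results}

We first solve the phase/amplitude systems, which yields the whole WKB
hierarchy at once.

\begin{theorem}\label{th:wp}
Consider either \eqref{eq:pa-ns}, or \eqref{eq:pa-hyp} under
Assumption~\ref{ass}. If $w_0$ is small, $M$ is then large, and
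$\kappa=M^{-2}$, there is a real solution with $U,\xi\in X^1$ and
$q\in X^0$, whose coefficients are smooth on $[0,T_*)\times\T^{d+1}$,
and which has the following properties.
\begin{enumerate}
\item $\xi=\nabla\phi$, where $\phi-\phi_\ini\in X^1$ vanishes at
$t=0$, and $\nabla\phi_0$ vanishes nowhere.
\item $(U,\phi)$ solves \eqref{eq:prof-ns}, respectively
\eqref{eq:prof-hyp}, in the sense of formal series, and $(U_0,\phi_0)$
solves \eqref{eq:mod-ns}, respectively \eqref{eq:mod-hyp}.
\item For \eqref{eq:pa-hyp}, $U_0(0)=U_\ini$. For \eqref{eq:pa-ns},
\[
U_0(0)=\PP\overline U_\ini+U_\ini^*
-|\xi_\ini|^{-2}(\xi_\ini\cdot U_\ini^*)\,\xi_\ini ,
\]
which equals $U_\ini$ under \eqref{eq:polar}.
\end{enumerate}
\end{theorem}

From now on $(U,\phi)$ is the solution constructed in the proof of this
theorem. For incompressible fluids, it describes the solution of the
Cauchy problem.

\begin{theorem}\label{th:ns}
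There are $T,c,\gamma,\eps_0>0$ such that for $\eps\le\eps_0$ and
$\mu\in[0,\mu_0]$, the solution of \eqref{eq:ns} with
$u^\eps(0)=\PP[U_\ini(\cdot,\phi_\ini/\eps)]$ exists and is smooth on
$[0,T]\times\T^d$. With $n=\lfloor\gamma/\eps\rfloor$, it satisfies
\begin{equation}\label{eq:exp}
\sup_{0\le t\le T}\Big\|u^\eps-U^{[n]}\Big(t,x,\frac{\phi^{[n]}}\eps\Big)
\Big\|_{W^{1,\infty}(\T^d)}\le e^{-c/\eps}.
\end{equation}
For each fixed $K\ge1$, uniformly on $[0,T]\times\T^d$,
\begin{equation}\label{eq:order}
u^\eps=U^{[K-1]}\Big(t,x,\frac{\phi^{[K]}}\eps\Big)+\cO(\eps^K).
\end{equation}
In particular $u^\eps=U_0(t,x,\phi_0/\eps+\phi_1)+\cO(\eps)$. The
constants depend on $U_\ini$ only through the width of a complex strip
to which it extends holomorphically, and a bound on that strip.
\end{theorem}

No smallness, symmetry or stability is required of the profile. By the
last assertion, the profile may also depend on $\eps$. Hence the theorem
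applies to every divergence free datum $U_\ini^\eps(x,\phi_\ini/\eps)$
with a uniformly analytic profile, including the intermediate
amplitudes $\eps^{1/l}$ of \cite{Ch06}.

\begin{theorem}\label{th:hyp}
Under Assumption~\ref{ass}, there are $T,c,\gamma,\eps_0>0$ such that
for $\eps\le\eps_0$, \eqref{eq:hyp} has a smooth solution on
$[0,T]\times\T^d$ which satisfies \eqref{eq:ci}, \eqref{eq:exp} and
\eqref{eq:order}. This holds in particular for the shear and entropy
waves of Example~\ref{ex:gas}.
\end{theorem}

Here the term $\cO(\eps)$ in \eqref{eq:ci} is not arbitrary. As usual
for waves with a single phase, it is chosen so that the other modes are
not excited. In both theorems $T$ may be shorter than the lifespan of
$(U_0,\phi_0)$, and we claim nothing for non-analytic data.

The shift $\phi_1$ is needed for pointwise approximation, but it does
not affect weak limits.

\begin{corollary}\label{cor:weak}
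In Theorems~\ref{th:ns} and~\ref{th:hyp}, for every continuous $G$ and
$t\in[0,T]$,
\[
G(u^\eps(t))\rightharpoonup\overline{G(U_0(t))}
\quad\text{weakly-$*$ in }L^\infty(\T^d).
\]
For \eqref{eq:ns}, the weak limit $\overline U_0$ satisfies
\eqref{eq:reynolds}, and it need not solve the Euler equations.
\end{corollary}

\section{Well-posedness}

The norm of a vector or a matrix is the sum of the norms of its entries.
To handle $\eps\d_t$, we also use the space $\cA^\ell\subset X^\ell$ of
power series $f=\sum_jt^jf^{(j)}$, where the $f^{(j)}$ are time
independent symbols, with norm
\[
\|f\|_{\cA^\ell}=\sum_{j\ge0}\|t^jf^{(j)}\|_{X^\ell}.
\]
Banach algebras of power series were used in a similar way by Wagschal
\cite{Wa79} for Goursat problems. For a time independent symbol, the
norms of $\cA^\ell$, $X^\ell$ and $\HH_{w_0}^\ell$ coincide. The next
lemma gathers the estimates that we need.

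\begin{lemma}\label{lem:tool}
Let $E^\ell$ stand for $\HH_w^\ell$ with $0<w\le w_0$, for $X^\ell$, or
for $\cA^\ell$.
\begin{enumerate}
\item $E^\ell$ is a Banach algebra, with $\|fg\|\le\|f\|\,\|g\|$. A
Fourier multiplier bounded by $(1+|\zeta|)^j$ maps $E^{\ell+j}$ to
$E^\ell$ with norm at most one.
\item $\|\eps f\|_{E^{\ell+1}}\le2\kappa\|f\|_{E^\ell}$.
\item For $f\in X^\ell$,
\begin{equation}\label{eq:gain}
\sup_{t<T_*}\|f(t)\|_{\HH_{w(t)}^\ell}\le\|f\|_{X^\ell},\qquad
\|f\|_{L^1\HH^{\ell+1}}\le\frac2M\|f\|_{X^\ell}.
\end{equation}
Hence $f\mapsto\int_0^tf$ maps $X^\ell$ to $X^{\ell+1}$, and $\cA^\ell$
to $\cA^{\ell+1}$, with norm at most $2/M$.
\item $\|\eps\d_tf\|_{\cA^\ell}\le\kappa M\|f\|_{\cA^\ell}$.
\item Let $G(x,\theta,y)$ be periodic in $(x,\theta)$, bounded and
holomorphic for $|\IM(x,\theta)|<2w_0$, $\max_i|y_i|<2\delta_0$. Then
$Z\mapsto G(x,\theta,Z)$ is bounded and Lipschitz from the ball
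$\|Z\|_{E^\ell}\le\delta_0$ to $E^\ell$, with constants independent of
$w$, $M$ and $\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
The binomial formula and the inequality
$\binom{n+n'}{n}\le\binom{k+k'+n+n'}{k+n}$ give
\[
\omega_{k+k'}(w,\zeta+\zeta')\le\omega_k(w,\zeta)\,\omega_{k'}(w,\zeta').
\]
So $\HH_w^\ell$ is an algebra. Comparing the series term by term, we
also find
\[
\omega_{k+1}\le\kappa w\,\omega_k,\qquad
|\zeta|\,\omega_{k+1}\le\kappa\,\omega_k,\qquad
\d_w\omega_k\ge|\zeta|\,\omega_k .
\]
The first two inequalities prove (2). The third one shows that, with
$\omega_k=\omega_k(w(t),\zeta)$ and for almost every $t$,
\[
\frac d{dt}\big(\omega_k|\hat f_k|\big)+M|\zeta|\,\omega_k|\hat f_k|
\le\omega_k|\d_t\hat f_k| .
\]
Multiply by $(1+|\zeta|)^\ell$, integrate in time and sum. This gives
the first bound in \eqref{eq:gain}, and the second one with the
constant $T_*+1/M\le2/M$. Applying the latter to each $t^jf^{(j)}$
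completes the proof of (3).

For $f\in X^\ell$, let
$N_f(t)=\|f(0)\|_{\HH_{w_0}^\ell}
+\int_0^t\|\d_tf(\tau)\|_{\HH_{w(\tau)}^\ell}d\tau$.
Then $\|f(t)\|_{\HH_{w(t)}^\ell}\le N_f(t)$, and the Leibniz rule yields
\[
\|fg\|_{X^\ell}\le N_f(0)N_g(0)+\int_0^{T_*}(N_f'N_g+N_fN_g')\,dt
=\|f\|_{X^\ell}\|g\|_{X^\ell}.
\]
The same bound follows in $\cA^\ell$. All the spaces are isometric to
weighted $L^1$ spaces, hence complete. The claim on multipliers is
clear, and (1) is proved.

The norm of $\cA^\ell$ is additive over the monomials
$\eps^kt^je^{i\zeta\cdot(x,\theta)}$. By Euler's Beta integral, such a
monomial has norm
\[
(1+|\zeta|)^\ell\,\frac{\kappa^kj!}{M^j}\sum_{n\ge0}
\frac{w_0^{k+j+n}|\zeta|^n}{(k+j+n)!}.
\]
If $j\ge1$, applying $\eps\d_t$ multiplies this quantity by $\kappa M$.
This proves (4). The formula also shows that the coefficients $f_k$ of
$f\in\cA^0$ are power series in $t$ which converge in every
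$C^s(\T^{d+1})$ for $|t|<T_*$.

Finally, write $G=\sum G_\beta(x,\theta)y^\beta$. Cauchy's estimates
give $|\hat G_\beta(\zeta)|\le C(2\delta_0)^{-|\beta|}e^{-2w_0|\zeta|}$,
so that $\|G_\beta\|_{E^\ell}\le C_\ell(2\delta_0)^{-|\beta|}$. By (1),
the series $\sum G_\beta Z^\beta$ and its differential converge normally
on the ball, which proves (5). Its coefficients in $\eps$ are those of
the Taylor expansion of $G$ about $y=Z_0$, so the chain rule applies to
it.
\end{proof}

In the two proofs below all symbols are real. Constants may depend on
$w_0$, but never on $M$, $\kappa$ or $\mu\in[0,\mu_0]$.

\begin{proof}[Proof of Theorem~\ref{th:wp} for \eqref{eq:pa-ns}]
Let $a=\xi_\ini\cdot\xi_\ini$. Fix $w_0$ so that $U_\ini$ and $\xi_\ini$
are bounded and holomorphic for $|\IM(x,\theta)|<2w_0$, with
$\RE a\ge c_1>0$ there. Write $\xi=\xi_\ini+\eta$, with $\eta$
independent of $\theta$. Let $\ell\le2$ and $\|\eta\|_{E^\ell}\le1$.
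By Lemma~\ref{lem:tool}, $\Xi\cdot\Xi$ is a bounded operator on the
elements of $E^\ell$ with zero mean, it is Lipschitz in $\eta$, and
\begin{equation}\label{eq:Xi}
\|\Xi\cdot\Xi-a\|_{E^\ell\to E^\ell}\le C\big(\|\eta\|_{E^\ell}+\kappa\big).
\end{equation}
Since $1/a\in\HH_{w_0}^\ell$, there is $\delta_1>0$ such that for
$\|\eta\|_{E^\ell},\kappa\le\delta_1$, the operator $\Xi\cdot\Xi$ is
invertible by a Neumann series. Its inverse is bounded and Lipschitz in
$\eta$.

Let $\Xi_\ini$ correspond to $\eta=0$. We prescribe $\xi(0)=\xi_\ini$
and $U(0)=U^\flat$, where
\begin{equation}\label{eq:flat}
U^\flat=\PP\overline U_\ini+U_\ini^*-\Xi_\ini\psi,\qquad
\psi=(\Xi_\ini\cdot\Xi_\ini)^{-1}\,\Xi_\ini\cdot U_\ini^* .
\end{equation}
The symbols $\psi$ and $U^\flat$ are bounded in $\HH_{w_0}^2$, and the
leading coefficient of $U^\flat$ is the one stated in (3). Moreover,
\begin{equation}\label{eq:constraint0}
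\DIV\overline{U^\flat}=0,\qquad \Xi_\ini\cdot(U^\flat)^*=0 .
\end{equation}

\smallbreak\noindent{\bf First step: a linear estimate.}
We claim that the solution of $\d_tV-\mu a\d_\theta^2V=g$, $V(0)=0$,
satisfies
\begin{equation}\label{eq:maxreg}
\|V\|_{X^1}+\mu\|\d_\theta^2V\|_{L^1\HH^1}\le C\|g\|_{L^1\HH^1}.
\end{equation}
The norms are additive over the harmonics in $\theta$, so we may assume
that $g$ is proportional to $e^{ij\theta}$. Then
$V(t)=\int_0^te^{-\mu j^2(t-\tau)a}g(\tau)\,d\tau$. The bound
$\RE a\ge c_1$ on the strip gives
$\|e^{-\tau a}\|_{\HH_{w_0}^1}\le Ce^{-c_1\tau}$ for $\tau\ge0$. As
$w$ decreases,
\[
\|V(t)\|_{\HH_{w(t)}^1}\le
C\int_0^te^{-c_1\mu j^2(t-\tau)}\|g(\tau)\|_{\HH_{w(\tau)}^1}d\tau .
\]
Multiplying by $\mu j^2$ and integrating in $t$, we bound the second
term in \eqref{eq:maxreg}. The equation then bounds $\d_tV$ in
$L^1\HH^1$, which proves the claim.

\smallbreak\noindent{\bf Second step: contraction.}
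Set $U=U^\flat+V$ and $Z=(V,\eta)$. Since
$(D\cdot D)U=(\Xi\cdot\Xi)\d_\theta^2U+\eps^2\Delta\overline U$, the
system \eqref{eq:pa-ns} reads
\begin{equation}\label{eq:fix-ns}
\d_tV-\mu a\d_\theta^2V=\cF_1(Z)+\mu(\Xi\cdot\Xi-a)\d_\theta^2V,\qquad
\d_t\eta=\cF_2(Z),
\end{equation}
where $q$ is given by the last line of \eqref{eq:pa-ns}, and
\[
\cF_1=-\cN-\nabla\pi-\Xi q+\mu(\Xi\cdot\Xi)\d_\theta^2U^\flat
+\mu\eps^2\Delta\overline U,\qquad
\cF_2=-\nabla(\overline U\cdot\xi).
\]
These expressions are built from $Z$, its first derivatives and the
data, by means of products, bounded multipliers, $\eps\nabla$ and
$(\Xi\cdot\Xi)^{-1}$. They are therefore bounded and Lipschitz from the
ball $\|Z\|_{X^1}\le\delta_1$ to $X^0$. By \eqref{eq:gain}, as maps into
$L^1\HH^1$, their bounds and Lipschitz constants are at most $C/M$.

For $\delta\le\delta_1$, consider the complete set of those $Z$ such
that $Z(0)=0$ and
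\[
\|Z\|_Y:=\|Z\|_{X^1}+\mu\|\d_\theta^2V\|_{L^1\HH^1}\le\delta .
\]
Apply \eqref{eq:Xi} in $\HH_{w(t)}^1$ for each $t$. On this set, the
term $\mu(\Xi\cdot\Xi-a)\d_\theta^2V\in L^1\HH^1$ then has Lipschitz
constant at most $C(\delta+\kappa)$, and it vanishes at $Z=0$.

Let $\Phi(Z)$ be the solution, with zero initial value, of the linear
system obtained by inserting $Z$ in the right hand sides of
\eqref{eq:fix-ns}. By \eqref{eq:maxreg},
\[
\|\Phi(0)\|_Y\le\frac CM,\qquad
\|\Phi(Z)-\Phi(Z')\|_Y\le C\Big(\frac1M+\delta+\kappa\Big)\|Z-Z'\|_Y,
\]
with $C$ independent of $\delta$. Fix $\delta<\min|\xi_\ini|$ with
$C\delta\le1/4$. For $M$ large and $\kappa=M^{-2}$, $\Phi$ maps the set
into itself and is a contraction.

Its fixed point solves \eqref{eq:pa-ns}, and $\xi_0$ does not vanish
since $|\eta_0|\le\delta$. Each coefficient is continuous in $t$ with
values in $C^\infty(\T^{d+1})$. The equations then show that it is
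smooth in $t$.

\smallbreak\noindent{\bf Third step: the constraints.}
Let $\phi=\phi_\ini-\int_0^t\overline U\cdot\xi$, so that
$\nabla\phi=\xi$. As $\xi$ is a gradient, the components of $D$ commute
with each other, and with those of $\Xi$. Set $h=\DIV\overline U$ and
$e=\Xi\cdot U^*$. The definitions of $\pi$ and $q$ give
\begin{align*}
\d_th&=\mu\eps^2\Delta h,\\
\d_te&=\d_t\xi\cdot U^*-\Xi\cdot\cN^*-(\Xi\cdot\Xi)q+\mu(D\cdot D)e
=\mu(D\cdot D)e .
\end{align*}
Both symbols vanish at $t=0$ by \eqref{eq:constraint0}. If their
coefficients of order less than $k$ vanish, then $\d_th_k=0$ and
$\d_te_k=\mu|\xi_0|^2\d_\theta^2e_k$, so $h_k=e_k=0$. Hence $h=e=0$.

It follows that $D\cdot U=\eps h+\d_\theta e=0$ and
$\DIV U+\d_\theta W=0$. The identity $e=0$ also means that
\[
\d_t\phi+U\cdot\xi=\xi\cdot U^*=\eps W .
\]
With $P=\pi+\eps\d_\theta^{-1}q$, we have $DP=\eps(\nabla\pi+\Xi q)$. So
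the second equation of \eqref{eq:pa-ns}, multiplied by $\eps$, is the
first equation of \eqref{eq:prof-ns}. The terms of order zero in
\eqref{eq:pa-ns} and in the identities above give \eqref{eq:mod-ns}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:wp} for \eqref{eq:pa-hyp}]
By the implicit function theorem, for small $y\in\R^m$ there is a unique
small $G(x,\theta,y)$ in the range of $J(U_\ini,\xi_\ini)$ such that
\[
R\big(U_\ini+G(x,\theta,y),\xi_\ini\big)=R(U_\ini,\xi_\ini)+y .
\]
The function $G$ is analytic, and $G(x,\theta,0)=0$. We impose
\begin{equation}\label{eq:prepared}
\xi(0)=\xi_\ini,\qquad
U(0)=U_\ini+G\big(x,\theta,\eps\d_\theta^{-1}q(0)\big).
\end{equation}
Thus $U_0(0)=U_\ini$, and the correctors of the data are part of the
unknown.

Let $Z=(U-U_\ini,\xi-\xi_\ini)$, with second component independent of
$\theta$. The coefficients $A_j$, $\lambda$, $R$, $\d_uR$, $\d_\xi R$,
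$B$, $b$ and $\Gamma^{\pm1}$ are analytic functions of $(x,\theta,Z)$
near $\T^{d+1}\times\{0\}$. Fix $w_0$ and $\delta_0$ so that
Lemma~\ref{lem:tool}(5) applies to them, to $G$, to the data, and to the
inverse of the matrix in Assumption~\ref{ass}(iv).

\smallbreak\noindent{\bf First step: contraction.}
If $\|Z\|_{\cA^1}\le\delta\le\delta_0$, then $\overline{\Gamma^{-1}}$ is
within $C\delta$ in $\cA^0$ of its value at $Z=0$. Fix
$\delta<\min|\xi_\ini|$ so small that it is invertible by a Neumann
series. On this ball, $\Pi$ is a bounded operator on $\cA^0$, Lipschitz
in $Z$. The map $Z\mapsto\Pi F\in\cA^0$ is then bounded and Lipschitz.
Let $K_0\ge1$ exceed its bound and its Lipschitz constant, and set
\[
\mathcal B=\big\{(Z,q):\ \|Z\|_{\cA^1}\le\delta,\
\|q\|_{\cA^0}\le2K_0\big\}.
\]
Equations \eqref{eq:pa-hyp} and \eqref{eq:prepared} say that $(Z,q)$ is
a fixed point of the map $(Z,q)\mapsto(\Phi_1,-\Pi F+\Phi_2)$, where
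\begin{align*}
\Phi_1&=\big(G(x,\theta,\eps\d_\theta^{-1}q(0)),0\big)
-\int_0^t\Big(\sum_jA_j\d_jU+W\d_\theta U+Bq,\ \nabla\overline\lambda\Big)
d\tau,\\
\Phi_2&=-\Pi\big(\eps Wq+\eps\d_t\d_\theta^{-1}q\big).
\end{align*}
The integrand is bounded and Lipschitz from $\mathcal B$ to $\cA^0$. By
Lemma~\ref{lem:tool}(2),
\[
\|\eps\d_\theta^{-1}q(0)\|_{\cA^1}\le2\kappa\|q\|_{\cA^0},
\]
which is at most $\delta_0$ for small $\kappa$. By
Lemma~\ref{lem:tool}(3) and (5), the bound and the Lipschitz constant of
$\Phi_1:\mathcal B\to\cA^1$ are at most $C(\kappa+1/M)$. By
Lemma~\ref{lem:tool}(2) and (4), those of $\Phi_2:\mathcal B\to\cA^0$
are at most $C\kappa M$.

With $\kappa=M^{-2}$, all these constants are $\cO(1/M)$. For $M$ large,
the map therefore preserves $\mathcal B$. Its Lipschitz constant for the
norm $\|Z\|_{\cA^1}+\|q\|_{\cA^0}/(2K_0)$ is at most
$\frac12+\cO(1/M)$, so it has a fixed point. The coefficients of this
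fixed point are smooth, because it belongs to $\cA^0$, and $\xi_0$ does
not vanish.

\smallbreak\noindent{\bf Second step: the constraint.}
Write $R$ for $R(U,\xi)$, and set $e=\d_\theta R-\eps q$. The third
equation of \eqref{eq:pa-hyp} shows that $\overline q=0$, and that
\[
\Gamma q+F+\eps Wq+\eps\d_t\d_\theta^{-1}q=\chi(t,x)
\]
for some symbol $\chi$. The first two equations and \eqref{eq:factor}
then give
\[
\d_tR=-F-W\d_\theta R-\Gamma q=-We+\eps\d_t\d_\theta^{-1}q-\chi .
\]
Differentiating in $\theta$, we obtain $\d_te+\d_\theta(We)=0$. By
\eqref{eq:prepared} and Assumption~\ref{ass}(iii), $e(0)=0$. If the
coefficients of $e$ of order less than $k$ vanish, then
$\d_te_k+\d_\theta(W_0e_k)=0$, and so $e_k=0$. Hence
$\d_\theta R=\eps q$.

By \eqref{eq:factor}, it follows that $\d_\theta\lambda=\eps bq$. Thus
$\overline{bq}=0$ and $\lambda^*=\eps W$. Let
$\phi=\phi_\ini-\int_0^t\overline\lambda$. Then $\nabla\phi=\xi$, and
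\[
\big(\d_t\phi+A(U,\xi)\big)\d_\theta U
=\lambda^*\d_\theta U+B\,\d_\theta R=\eps\big(W\d_\theta U+Bq\big).
\]
With the second equation of \eqref{eq:pa-hyp}, this is
\eqref{eq:prof-hyp}. The terms of order zero in these identities and in
\eqref{eq:pa-hyp} give \eqref{eq:mod-hyp}.
\end{proof}

\section{Exponentially accurate approximation}

We now fix $w_0$, $M$ and $\kappa$, and set
\[
T_1=\frac{T_*}2,\qquad L=\frac4{\kappa w_0},\qquad
\gamma=\frac1{2eL},\qquad c_0=\frac\gamma2 .
\]
Let us say that a symbol $f$ is \emph{analytic} if for every $s\in\N$,
\begin{equation}\label{eq:gevrey}
\sup_{0\le t\le T_1}\|f_k(t)\|_{C^s(\T^{d+1})}\le C_sL^kk!,\qquad k\ge0 .
\end{equation}
Every element of $X^0$ is analytic. Indeed, $w(t)\ge w_0/2$ on
$[0,T_1]$ and $(k+j)!\le2^{k+j}k!\,j!$. Keeping one term in the series
for $\omega_k$, we get
\[
|\zeta|^j\le j!\,(4/w_0)^j\,L^kk!\;\omega_k(w(t),\zeta),
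\]
and we conclude by \eqref{eq:gain}.

The bounds \eqref{eq:gevrey} are preserved by $\nabla$,
$\d_\theta^{\pm1}$ and multiplication by $\eps$. They are also preserved
by products, because $\sum_{j\le k}j!\,(k-j)!\le3\,k!$. Thus $U$, $\xi$,
$\phi-\phi_\ini$ and $\d_t\phi$ are analytic, as are $P$ and $\psi$ in
the incompressible case. By \eqref{eq:pa-ns} or \eqref{eq:pa-hyp}, so is
$\d_tU$.

\begin{lemma}\label{lem:app}
Let $\eps>0$ be small, $n=\lfloor\gamma/\eps\rfloor$, and
$u_\app^\eps=U^{[n]}(t,x,\phi^{[n]}/\eps)$. For every $\alpha$,
$(\eps\d_x)^\alpha u_\app^\eps$ is bounded on $[0,T_1]\times\T^d$,
uniformly in $\eps$. Moreover, the following holds, with errors measured
in any $H^s(\T^d)$, uniformly on $[0,T_1]$.
\begin{enumerate}
\item In the hyperbolic case, $u_\app^\eps$ stays in a fixed compact
subset of $\Omega$, satisfies \eqref{eq:ci}, and solves \eqref{eq:hyp}
up to $\cO(e^{-c_0/\eps})$.
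\item In the incompressible case, $u_\app^\eps$ and the pressure
$P^{[n]}(t,x,\phi^{[n]}/\eps)$ solve both equations in \eqref{eq:ns} up
to $\cO(e^{-c_0/\eps})$, and
\[
\PP u_\app^\eps(0)=\PP[U_\ini(\cdot,\phi_\ini/\eps)]+\cO(e^{-c_0/\eps}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f$ be analytic, and evaluate the polynomial $f^{[n]}$ at a complex
number $z$ with $|z|\le\rho_n:=1/(2Ln)$. Since $k!\le n^{k-1}$ for
$1\le k\le n$,
\begin{equation}\label{eq:disc}
\|f^{[n]}(z)-f_0\|_{C^s}\le C_s\sum_{k=1}^n\frac{k!}{(2n)^k}
\le\frac{C_s}n .
\end{equation}
As $\eps\le\rho_n/e$, this applies to $z=\eps$, and gives the bounds on
$u_\app^\eps$. In the hyperbolic case it also gives \eqref{eq:ci}.
Moreover, for large $n$, $U^{[n]}(z)$ stays in a small complex
neighbourhood of the compact range of $U_0$, on which the $A_j$ are
bounded and holomorphic.

In the left hand sides of \eqref{eq:prof-ns} or \eqref{eq:prof-hyp},
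replace $\eps$ by $z$, and the unknowns by their truncations evaluated
at $z$. Call the result $\mathcal R_n(z)$. It is holomorphic for
$|z|\le\rho_n$, with values in $C([0,T_1];C^s)$, and it is bounded
independently of $n$ by \eqref{eq:disc}. By Theorem~\ref{th:wp}(2), its
Taylor coefficients of order at most $n$ vanish. The Schwarz lemma
yields
\[
\|\mathcal R_n(\eps)\|_{C^s}\le C_s(\eps/\rho_n)^{n+1}
\le C_se^{-(n+1)}\le C_se^{-\gamma/\eps}.
\]
The residual of $u_\app^\eps$ is $\eps^{-1}\mathcal R_n(\eps)$,
evaluated at $\theta=\phi^{[n]}/\eps$. Each derivative in $x$ costs a
factor $C/\eps$, and these factors are absorbed since $c_0<\gamma$.

It remains to check the incompressible datum. By \eqref{eq:flat}, at
$t=0$,
\[
U^{[n]}=U_\ini-(I-\PP)\overline U_\ini-D\d_\theta^{-1}\psi^{[n]}
+\eps^{n+1}\nabla\d_\theta^{-1}\psi_n .
\]
After the substitution $\theta=\phi_\ini/\eps$, the second and third
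terms are gradients, which $\PP$ cancels. The last term is
$\cO((\eps Ln)^n)=\cO(e^{-\gamma/\eps})$ in $C^s(\T^{d+1})$.
\end{proof}

\section{Convergence of the exact solutions}

Fix an integer $s>d/2+1$. We use the classical local theory
\cite[Chapter~2]{Majda}, \cite[Chapter~3]{MB}. A smooth datum,
divergence free for \eqref{eq:ns} and with values in $\Omega$ for
\eqref{eq:hyp}, generates a unique smooth solution. This solution
persists as long as its $H^s$ norm is bounded and, for \eqref{eq:hyp},
its values stay in a compact subset of $\Omega$.

\begin{lemma}\label{lem:stab}
Let $v^\eps$ be smooth on $[0,T_1]\times\T^d$, with
$(\eps\d_x)^\alpha v^\eps$ uniformly bounded for $|\alpha|\le s+1$.
Assume either that $v^\eps$ stays in a fixed compact subset of $\Omega$
and solves \eqref{eq:hyp} with right hand side $r^\eps$, or that
\[
\DIV v^\eps=0,\qquad
\d_tv^\eps+\PP(v^\eps\cdot\nabla v^\eps)-\mu\eps^2\Delta v^\eps=r^\eps .
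\]
Let $u^\eps$ be the solution of \eqref{eq:hyp}, respectively
\eqref{eq:ns}, with a smooth datum, and suppose that
\[
\|u^\eps(0)-v^\eps(0)\|_{H^s}+\sup_{t\le T_1}\|r^\eps(t)\|_{H^s}
=\cO(e^{-c_0/\eps}).
\]
Then there is $T\in(0,T_1]$ such that for all small $\eps$, $u^\eps$ is
smooth on $[0,T]\times\T^d$ and
$\sup_{t\le T}\|u^\eps-v^\eps\|_{W^{1,\infty}}\le e^{-c_0/(3\eps)}$.
\end{lemma}

\begin{proof}
We drop the superscript and use the variables $(\tau,y)=(t,x)/\eps$.
Then $v$ is bounded in $W^{s+1,\infty}$, on a torus of side $2\pi/\eps$.
The constants in the Sobolev and Moser inequalities on this torus do not
depend on $\eps$.

In the hyperbolic case, $z=u-v$ satisfies
\[
\d_\tau z+\sum_jA_j(u)\d_jz=-\sum_j\big(A_j(u)-A_j(v)\big)\d_jv-\eps r .
\]
Consider the maximal interval on which $\|z\|_{H^s}$ stays below a small
fixed constant. There $u$ remains in a compact subset of $\Omega$, and
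$\nabla_yu$ and $\d_\tau u$ are bounded. Also, $A_j(v)$ is bounded in
$W^{s,\infty}$, and $\|A_j(u)-A_j(v)\|_{H^s}\le C\|z\|_{H^s}$. So the
commutators $[\d^\alpha,A_j(u)]\d_jz$, $|\alpha|\le s$, are
$\cO(\|z\|_{H^s})$ in $L^2$. The energy
\[
\mathcal E^2=\sum_{|\alpha|\le s}\int S(u)\d^\alpha z\cdot\d^\alpha z\,dy
\]
is equivalent to $\|z\|_{H^s}^2$, and integration by parts gives
\[
\frac{d\mathcal E}{d\tau}\le K_1\big(\mathcal E+\|r\|_{H^s}\big),
\]
with $K_1$ independent of $\eps$.

In the incompressible case the same inequality holds with $S=I$ and
$A_j(u)=u_jI$. Indeed, the projector disappears since $\DIV z=0$, and
the viscous term is dissipative.

The change of variables multiplies $H^s$ norms by at most
$\eps^{-d/2}$. Let $T=\min(T_1,c_0/(2K_1))$. For $\tau\le T/\eps$,
Gronwall's lemma gives
\[
\mathcal E(\tau)\le C\eps^{-d/2}e^{-c_0/\eps}e^{K_1\tau}
\le C\eps^{-d/2}e^{-c_0/(2\eps)} .
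\]
For small $\eps$, the maximal interval therefore contains $[0,T/\eps]$.
We conclude by Sobolev embedding, after returning to the variables
$(t,x)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th:ns} and~\ref{th:hyp}]
For \eqref{eq:hyp}, we take $u^\eps(0)=u_\app^\eps(0)$ and
$v^\eps=u_\app^\eps$. For \eqref{eq:ns}, we take
$v^\eps=\PP u_\app^\eps$. By Lemma~\ref{lem:app},
\[
v^\eps-u_\app^\eps=-\nabla\Delta^{-1}\DIV u_\app^\eps=\cO(e^{-c_0/\eps})
\]
in every Sobolev space. Applying $\PP$ to the equation for
$u_\app^\eps$, we find that the residual of $v^\eps$ is
$\cO(\eps^{-s-1}e^{-c_0/\eps})$ in $H^s$. The proof of
Lemma~\ref{lem:app} is valid for any exponent below $\gamma$, so the
factor $\eps^{-s-1}$ can be dropped.

In both cases Lemma~\ref{lem:stab} applies, and gives \eqref{eq:exp}
with $c=c_0/4$. If $f$ is analytic and $K\le n$, then since
$L\eps n\le1/2$,
\[
\|f^{[n]}-f^{[K-1]}\|_{C^1}\le C\sum_{k=K}^n(L\eps)^kk!
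\le CK!\,(L\eps)^K\sum_{j\ge0}(L\eps n)^j\le2CK!\,(L\eps)^K .
\]
Apply this to $U$, and to $\phi-\phi_\ini$ with $K+1$ in place of $K$.
As $\d_\theta U^{[n]}$ is bounded, \eqref{eq:order} follows from
\eqref{eq:exp}.

In the incompressible case, $U_\ini$ has entered the estimates only
through the choice of $w_0$ and the norm
$\|U_\ini\|_{\HH_{w_0}^2}$. This proves the last assertion of
Theorem~\ref{th:ns}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:weak}]
Fix $t$, and let $g(x,\theta)=G\big(U_0(t,x,\theta+\phi_1(t,x))\big)$.
By \eqref{eq:order} with $K=1$, $G(u^\eps)-g(x,\phi_0/\eps)$ tends to
zero uniformly. Approximate $g$ uniformly by trigonometric polynomials.
Since $\nabla\phi_0$ does not vanish, an integration by parts shows that
each nonzero harmonic in $\theta$ tends weakly to zero. The limit is
thus $\overline g=\overline{G(U_0)}$, and \eqref{eq:reynolds} follows
from \eqref{eq:mod-ns}.

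For the last claim, take $\phi_\ini=x_2$ and
$U_\ini=\beta(x)\cos\theta\,e_1$, with $\beta$ analytic and
$\d_1\d_2(\beta^2)\not\equiv0$. Then $\overline U_0(0)=0$, whereas by
\eqref{eq:reynolds}
\[
\d_t\overline U_0(0)=-\tfrac12\PP\big(\d_1(\beta^2)e_1\big)\ne0 .
\]
This is impossible for a smooth solution of the Euler equations.
\end{proof}

\end{document}
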